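\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calMbar}{\overline{\mathcal{M}}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bfp}{\mathbf{p}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}

\title{Tropicalizing moduli of weighted stable pairs in every dimension}
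\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli spaces of stable pairs of Koll\'ar, Shepherd-Barron, and Alexeev generalize Hassett's spaces of weighted curves to arbitrary dimension. We tropicalize them by sending a klt pair to its essential skeleton. After an alteration of the moduli space, this map factors through the retraction onto the cone complex of the locus of non-klt pairs, and the skeletons form a polyhedral family over every cone. It follows that tropicalization is continuous, that it factors through a deformation retraction of the analytic moduli space onto a finite polyhedron, and that only finitely many homeomorphism types of skeletons occur for given dimension, weights, and volume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, carrying the trivial absolute value. Fix a dimension $d$, a volume $v$, and rational weights $\calA=(a_1,\ldots,a_n)$ in $(0,1)$. A \emph{stable pair} of this type is a projective semi-log canonical pair $(X,B)$ of dimension $d$, where $B=\sum a_iB_i$ for effective Weil divisors $B_i$, such that $K_X+B$ is ample of volume $v$. These pairs are parametrized by a proper Deligne--Mumford stack with projective coarse space (see \cite{Kol23}, which builds on \cite{HMX,KP}). We write $\calM$ for the open locus of klt pairs with its reduced structure, $M$ for the coarse space of $\calM$, and $\calMbar$ for the closure of $\calM$.

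If $d=1$ and no subset of the weights sums to one, then $\calM\subseteq\calMbar$ is Hassett's compactification $\calM_{g,\calA}\subseteq\calMbar_{g,\calA}$ from \cite{Has}. In this case Ulirsch \cite{Uli}, extending the theorem of Abramovich, Caporaso, and Payne \cite{ACP}, proves that the map sending a curve to its metric dual graph is the retraction of $M^{an}$ onto the cone complex of the boundary. His proof uses that the stack is smooth, that the boundary has normal crossings, and that each node has a smoothing parameter. None of this is available for $d\geq 2$.

There is nevertheless a natural substitute for the dual graph. Call a complete algebraically closed valued extension $K$ of $k$ \emph{large} if $|K^*|=\R_{>0}$. A klt stable pair over $K$ has an \emph{essential skeleton} $\Sk(X,B)\subseteq X^{an}$ in the sense of \cite{KS,MN,Tem}. It comes with a class of piecewise linear functions and a measure of mass $v$. In Section \ref{sec_trop} we define \emph{tropical families} of such objects over a cone, and a topological space $\calT$ whose points are the isomorphism classes of their fibers.

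For a simple normal crossing divisor $D^0$ on a smooth projective scheme $S$ with complement $U$, denote by $\bfp\colon U^{an}\to\Sigma(S,D^0)$ Thuillier's retraction \cite{Thu} onto the cone complex. Our main result is the following.

\begin{theorem}\label{thm_main}
There are a smooth projective scheme $S$ with $\dim S=\dim M$ and a surjection $S\to\calMbar$, such that the preimage $U$ of $\calM$ is the complement of a simple normal crossing divisor $D^0$, together with a map
\[
J\colon\Sigma(S,D^0)\longrightarrow\calT
\]
having the following properties.
\begin{enumerate}[(i)]
\item For every large field $K$ and every $s\in U(K)$, the isomorphism class of $\Sk(X_s,B_s)$ is $J(\bfp(s))$.
\item On each closed cone, $J$ is the classifying map of a tropical family.
\end{enumerate}
\end{theorem}

Thus the skeleton of a pair depends only on the boundary stratum to which the pair specializes and on its orders of contact with the non-klt locus. The first consequence is the analogue of \cite[Corollary 1.3]{Uli}.

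\begin{corollary}\label{cor_cont}
The rule $(X,B)\mapsto\Sk(X,B)$ gives a well-defined and continuous map $\trop\colon M^{an}\to\calT$. Writing $M^{trop}$ for its image, there is a commutative diagram of continuous surjections
\[
\begin{CD}
U^{an}@>\bfp>>\Sigma(S,D^0)\\
@VVV @VVJV\\
M^{an}@>\trop>>M^{trop}.
\end{CD}
\]
\end{corollary}

The second generalizes the finiteness of the set of stable graphs of a given genus.

\begin{corollary}\label{cor_finite}
For fixed $(d,v,\calA)$, the essential skeletons of all klt stable pairs over all large fields fall into finitely many homeomorphism types.
\end{corollary}

One also obtains a retraction of $M^{an}$ itself, with no alteration.

\begin{corollary}\label{cor_retraction}
There is a strong deformation retraction $H\colon[0,1]\times M^{an}\to M^{an}$ onto a subspace homeomorphic to a union of open simplices of a finite simplicial complex, such that $\trop(H(t,x))=\trop(x)$ for all $t$ and $x$.
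\end{corollary}

These statements are weaker than the theorem for curves in one respect: we do not identify $M^{trop}$ with a skeleton of $M^{an}$. Such an identification is false for $d=2$ (Example \ref{ex_fake}). We also do not determine whether $M^{trop}$ is itself a generalized cone complex.

For a single degeneration over $k((t))$, the essential skeleton is described through the minimal model program by Nicaise and Xu \cite{NX} and by Koll\'ar, Nicaise, and Xu \cite{KNX}. For pairs see \cite{BM}, and \cite{BL} in the Calabi--Yau case. Tropical compactifications of moduli spaces of higher-dimensional varieties have been proposed by Odaka \cite{Oda}. Hrushovski and Loeser \cite{HL} show that the analytic fibers of an algebraic family have finitely many homotopy types, and their retraction theorem is what turns Theorem \ref{thm_main} into Corollary \ref{cor_retraction}.

Our proof starts from semistable reduction over a base of arbitrary dimension \cite{AK,ALT}. This alone does not give Theorem \ref{thm_main}. A family of klt pairs need not have a simultaneous log resolution, so a semistable model also degenerates along divisors over which the pairs remain klt. For curves these are the divisors where light points collide. The main step, carried out in Section \ref{sec_boundary}, is to show that the skeleton does not see them. It compares a semistable model with a dlt model, in the spirit of \cite{dFKX}. The results above are proved in Section \ref{sec_skeleton}. Section \ref{sec_weights} treats changes of weights, and Section \ref{sec_examples} contains examples.

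\section{Tropical stable pairs and their moduli}\label{sec_trop}

\subsection{Tropical families}

We consider triples consisting of a compact space, a set of continuous real functions called \emph{piecewise linear}, and a measure. An isomorphism of triples is a homeomorphism preserving the functions and the measure.

\begin{definition}
A \emph{tropical family} over $\tau=\R_{\geq0}^r$ consists of
\begin{itemize}
\item a finite rational polyhedral cone complex $\Sigma$ and a morphism $\phi\colon\Sigma\to\tau$ that is proper and open and maps every cone onto a face of $\tau$, and
\item finitely many integral linear sections $s_W\colon\tau\to\Sigma$ with masses $m_W\geq 0$.
\end{itemize}
Its \emph{fiber} over $u\in\tau$ is $\phi^{-1}(u)$ with the measure $\sum m_W\delta_{s_W(u)}$. A continuous function on the fiber is piecewise linear if, on each cone, it agrees at every point with one of finitely many functions of the form $\ell+c$, with $\ell$ integral linear and $c\in\R$.
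\end{definition}

Properness and openness say that the fibers vary continuously: cells may shrink in a limit, but they neither escape nor suddenly appear. Let $\calT$ be the set of isomorphism classes of fibers of tropical families. We give it the finest topology for which the classifying map $\tau\to\calT$ of every tropical family is continuous. This definition makes no reference to $M$.

\subsection{The essential skeleton}\label{sec_ess}

Let $K$ be large, with valuation ring $K^\circ$, and let $X$ be a variety of dimension $d$ over $K$. Denote by $X^{val}\subseteq X^{an}$ the set of absolute values on $K(X)$ extending that of $K$. Given $t=(t_1,\ldots,t_d)$ in $K(X)^*$, call $x\in X^{val}$ \emph{$t$-monomial} if
\[
\Big|\sum c_\alpha t^\alpha\Big|_x=\max|c_\alpha|\,|t^\alpha|_x
\]
for all Laurent polynomials over $K$. Write $d\log t=\bigwedge dt_i/t_i$.

Temkin \cite{Tem} attaches to every rational pluricanonical form $\omega$ its K\"ahler seminorm $\|\omega\|_x$. We use two properties, the second of which requires residue characteristic zero:
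\begin{enumerate}[(T1)]
\item $\|h\omega\|_x=|h|_x\|\omega\|_x$ for $h\in K(X)$, and $\|\omega\otimes\omega'\|_x=\|\omega\|_x\|\omega'\|_x$.
\item $\|d\log t\|_x\leq1$, with equality if and only if $x$ is $t$-monomial.
\end{enumerate}

Now let $(X,B)$ be a $K$-point of $\calM$. By properness it extends uniquely to a $K^\circ$-point of $\calMbar$, its \emph{stable model} $\calX$. The special fiber is reduced, so for each of its irreducible components $C$ there is a unique point $x_C\in X^{val}$ reducing to the generic point of $C$. Let $\deg C$ be the top self-intersection of the relative log canonical class on $C$.

\begin{definition}
The \emph{essential skeleton} $\Sk(X,B)$ is the union, over all sufficiently divisible $m>0$ and all nonzero $\omega\in H^0(X,m(K_X+B))$, of the loci where $\|\omega\|$ attains its maximum on $X^{val}$. Its measure is $\sum_C(\deg C)\,\delta_{x_C}$. A continuous function on it is piecewise linear if it agrees at every point with one of finitely many functions $-\log|h|$, where $h\in K(X)^*$.
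\end{definition}

We will see in Proposition \ref{prop_fiber} that this set is compact and contains the points $x_C$.

\section{Log canonical places and the boundary}\label{sec_boundary}

\subsection{A semistable resolution}

Let $f\colon(X,B)\to S$ be a family of stable pairs over a smooth variety, with klt general fiber. We recall the following from \cite[Chapter 4]{Kol23}. The variety $X$ is normal, $f$ is flat with reduced connected fibers, and $\Supp B$ contains no component of a fiber. For a suitable $m$ the sheaf $L=\omega_{X/S}^{[m]}(mB)$ is a relatively ample line bundle whose formation commutes with base change. The pair $(X,B+f^*D)$ is log canonical for every simple normal crossing divisor $D$ on $S$. The klt fibers lie over an open subset of $S$.

A projective surjection $g\colon(Y,D_Y)\to(S,D)$ of smooth varieties with simple normal crossing divisors is \emph{semistable} if it has the following charts. Let $y\in Y$ be a closed point, and let $u_i$, for $i\in I$, be equations of the components of $D$ through $g(y)$. Then the components of $D_Y$ through $y$ have equations $y_j$, for $j\in N$, such that
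\begin{equation}\label{eq_chart}
u_i=\prod_{j\in N_i}y_j
\end{equation}
for disjoint nonempty subsets $N_i\subseteq N$. Moreover there are units $w_1,\ldots,w_a$ such that the $y_j$ and $w_l$ define an \'etale map from a neighborhood of $y$ to $S\times_{\A^I}(\A^N\times\G_m^a)$.

\begin{theorem}[\cite{AK,ADK,ALT}]\label{thm_ss}
Let $X\to S$ be a surjection of projective varieties with geometrically integral generic fiber, and let $Z\subsetneq X$ be closed. There are a projective alteration $S_1\to S$ and a projective birational morphism from a variety $Y$ onto the main component of $X\times_SS_1$, such that $(Y,D_Y)\to(S_1,D)$ is semistable for suitable divisors, and $D_Y$ contains the exceptional locus and the preimage of $Z$.
\end{theorem}

By Chow's lemma each irreducible component of $\calMbar$ has a generically finite cover by a projective variety. Apply Theorem \ref{thm_ss} to the universal family over it, taking for $Z$ the union of $\Supp B$ and the non-klt fibers. The scheme $S$ of Theorem \ref{thm_main} is the disjoint union of the resulting bases, and we treat one component at a time. We thus have
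\[
g\colon Y\xrightarrow{\ \pi\ }X\xrightarrow{\ f\ }S
\]
with $g$ semistable. The fibers of $f$ over $S\setminus D$ are klt, because $D_Y$ contains no fiber of $g$ there. Define $E$ by
\begin{equation}\label{eq_E}
K_Y+D_Y=\pi^*(K_X+B+f^*D)+E.
\end{equation}
Then $E$ is effective and supported on $D_Y$. Its support contains every component of $D_Y$ that dominates $S$, since the general fiber is klt. Set
\[
Y^\circ=Y\setminus\Supp E.
\]
By a \emph{stratum} we mean an irreducible component of an intersection of boundary divisors, the empty intersection included. A stratum of $Y$ is \emph{essential} if it meets $Y^\circ$.

\begin{lemma}\label{lem_klt}
Let $z$ be a geometric point of $S$.
\begin{enumerate}[(i)]
\item Each component of $X_z$ is dominated by exactly one component of $Y_z$. That component meets $Y^\circ$ and maps birationally. The other components of $Y_z$ have degree zero with respect to $\pi^*L$.
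\item The pair $(X_z,B_z)$ is klt if and only if $Y^\circ_z$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
All conditions involved are constructible, so we may take $z$ to be a closed point. Choose a germ of a smooth curve $C$ through $z$ that is transverse to every component of $D$ through $z$. The charts \eqref{eq_chart} show that $Y_C$ is toroidal without self-intersection. Its boundary $\partial$ consists of the reduced fiber $Y_z$ and the horizontal part of $D_Y$. The map $Y_C\to X_C$ is a birational morphism of normal varieties, and the relative form of \eqref{eq_E} restricts to
\[
K_{Y_C}+\partial=\pi^*(K_{X_C}+B_C+X_z)+E|_{Y_C}.
\]
Hence the divisors of log discrepancy zero over $(X_C,B_C+X_z)$ are exactly the toroidal divisorial valuations of $(Y_C^\circ,Y^\circ_z)$.

The components of $X_z$ are among these divisors, so their strict transforms meet $Y^\circ$. All other components of $Y_z$ are exceptional. This proves (i).

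There is a single divisor of log discrepancy zero precisely when $Y_z^\circ$ is irreducible. Since $X_z$ is connected, there is a single such divisor precisely when $(X_C,B_C+X_z)$ is plt. By adjunction and its inversion \cite[5.50, 5.51]{KM}, this holds precisely when $(X_z,B_z)$ is klt.
\end{proof}

\subsection{A connectedness lemma}

Choose a dlt modification $(X',\Delta')$ of $(X,B+f^*D)$. This is a crepant projective birational dlt model on which all exceptional divisors have coefficient one \cite[1.34]{Kol13}. Since the pair is klt over $S\setminus D$, the support of $\lfloor\Delta'\rfloor$ is the preimage of $D$. The strata of $\lfloor\Delta'\rfloor$ are normal, and the pair has simple normal crossings at their generic points \cite[4.16]{Kol13}.

Fix a closed point $z\in S$. Call a connected \'etale neighborhood of $z$ \emph{small} if the following hold after base change to it:
\begin{itemize}
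\item the components $D_i$ of $D$ pass through $z$ and have equations $u_i$ coming from a Zariski neighborhood of $z$, and all their intersections are irreducible;
\item every stratum of $Y$ and of $X'$ has a nonempty connected fiber over $z$.
\end{itemize}
Small neighborhoods exist. Indeed, over the strict henselization the strata are normal, so they are disjoint unions of irreducible schemes. A connected proper scheme over a henselian local base has a connected closed fiber. These finitely many decompositions descend to an \'etale neighborhood, from which one removes the images of any strata that miss the fiber over $z$.

For the rest of this section we work over a small neighborhood and keep the same notation. Each stratum $Z$ of $Y$ is flat and proper over the stratum $g(Z)$, with reduced fibers. Its Stein factorization is therefore finite \'etale, and it has degree one because the fiber over $z$ is connected. Consequently,
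\begin{equation}\label{eq_conn}
Z\to g(Z)\text{ has geometrically connected fibers.}
\end{equation}

\begin{lemma}\label{lem_conn}
Let $Z$ be an essential stratum with $g(Z)\not\subseteq D_i$. Then $Z\cap g^{-1}(D_i)\cap Y^\circ$ is nonempty and connected.
\end{lemma}

\begin{proof}
In the space of real valuations of $k(X)$, let $\mathrm{LC}$ be the closure of the set consisting of the trivial valuation and the positive multiples of the divisorial valuations of log discrepancy zero for $(X,B+f^*D)$. This space has two decompositions as a finite cone complex. By \eqref{eq_E}, it consists of the monomial valuations at the essential strata of $Y$. Since $X'$ is dlt, it also consists of the monomial valuations at the strata of $X'$.

Choose $\nu$ in the relative interior of the cone of $Z$, so that $\nu(u_i)=0$. Consider the open set
\[
P=\{\nu'\in\mathrm{LC}:\nu'(u_i)>0\}.
\]
We count the local branches of $P$ at $\nu$, that is, the elements of $\varprojlim\pi_0(P\cap V)$, where $V$ runs over the neighborhoods of $\nu$.

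In either decomposition, $\nu'\mapsto\nu'(u_i)$ is linear on cones and positive exactly on the rays of the divisors lying over $D_i$. For a small conical neighborhood $V$, the set $P\cap V$ is therefore homotopy equivalent to the subcomplex spanned by these rays in the link of the cone containing $\nu$ in its interior.

For the first decomposition this subcomplex is the dual complex of $Z\cap g^{-1}(D_i)\cap Y^\circ$. So the branches correspond to the connected components of this scheme.

For the second decomposition let $Z'\subseteq X'$ be the center of $\nu$. The branches now correspond to the connected components of the \emph{entire} preimage of $D_i$ in $Z'$, because every divisor of $X'$ over $D_i$ belongs to $\lfloor\Delta'\rfloor$. This preimage contains the nonempty connected fiber $Z'_z$. Each of its irreducible components is a stratum, and so meets that fiber. Hence there is exactly one branch.
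\end{proof}

\subsection{Removing the klt part of the boundary}

Let $D^0$ be the union of those components of $D$ over whose general point the fiber of $f$ is not klt. Over our small neighborhood we number its components $D_1,\ldots,D_r$. A \emph{$D^0$-stratum} of $Y$ is an essential stratum cut out by divisors lying over $D^0$.

\begin{proposition}\label{prop_strata}
\begin{enumerate}[(i)]
\item Over each $D_i$ with $i>r$ there is exactly one essential divisor.
\item Let $Z$ be a $D^0$-stratum, and let $c$ be a geometric point of $g(Z)$ that lies on no smaller stratum of $D^0$. Then $Z_c\cap Y^\circ$ is nonempty and irreducible.
\item The klt locus $U$ is $S\setminus D^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be a general point of $D_i$. Each essential divisor over $D_i$ contributes a component to $Y_c^\circ$, and each component arises from exactly one such divisor. So (i) follows from Lemma \ref{lem_klt}(ii).

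Let $Z$ be any essential stratum and $i>r$, with $g(Z)\not\subseteq D_i$. By (i), the scheme $Z\cap g^{-1}(D_i)\cap Y^\circ$ is smooth. By Lemma \ref{lem_conn} it is then nonempty and irreducible, and its closure is again an essential stratum.

In the situation of (ii), apply this successively to all $D_i$ with $i>r$ that contain $c$. We obtain a single essential stratum $Z(c)\subseteq Z$ with
\[
Z_c\cap Y^\circ=Z(c)_c\cap Y^\circ,
\]
and $g(Z(c))$ is the smallest stratum of $D$ containing $c$. By \eqref{eq_chart}, the fiber $Z(c)_c$ is smooth and $\Supp E$ cuts a divisor on it. By \eqref{eq_conn} it is connected. This proves (ii).

The klt locus is open, so it is disjoint from $D^0$. For the converse, take $Z=Y$ in (ii) and apply Lemma \ref{lem_klt}(ii).
\end{proof}

Let $\Sigma_z$ be the cone complex of the $D^0$-strata. The cone of a stratum has one coordinate $\lambda_j$ for each divisor containing it. Define
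\[
\phi_z\colon\Sigma_z\longrightarrow\R_{\geq0}^r,\qquad
(\lambda_j)\longmapsto\Big(\sum_{j\in N_i}\lambda_j\Big)_{1\leq i\leq r}.
\]
A component $W$ of $Y_z$ meeting $Y^\circ$ lies on exactly one divisor over each of $D_1,\ldots,D_r$. It thus determines a cone mapping isomorphically to $\R^r_{\geq0}$, and hence a section $s_W$. Give it the mass $m_W=m^{-d}\,(\pi^*L)^d\cdot W$.

\begin{proposition}\label{prop_family}
These data form a tropical family.
\end{proposition}

\begin{proof}
Every coordinate $\lambda_j$ occurs in one of the sums, so $\phi_z$ is proper and maps cones onto faces. By repeated use of Lemma \ref{lem_conn}, every cone is a face of a cone mapping onto $\R_{\geq0}^r$. On such a cone $\phi_z$ is a product of maps $\R^{N_i}_{\geq0}\to\R_{\geq0}$ given by summing coordinates, and these are open. Hence $\phi_z$ is open.
\end{proof}

\section{Factorization through the non-Archimedean skeleton}\label{sec_skeleton}

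\subsection{Skeletons of polystable schemes}

Let $K$ be large. Suppose that a $K^\circ$-scheme $\calY$ of finite presentation is Zariski locally \'etale over a product of a torus and schemes
\[
\Spec K^\circ[y_j:j\in N_i]\big/\big(\textstyle\prod y_j-b_i\big),\qquad b_i\neq0.
\]
Berkovich \cite[Section 5]{Ber99}, \cite[Section 5]{Ber04} associates to its formal completion a compact skeleton $S(\calY)$ with the following properties.
\begin{itemize}
\item In each chart, $S(\calY)$ is the preimage of the set of monomial points of the product.
\item It is glued from polytopes $\{\lambda_j\geq0,\ \sum_{j\in N_i}\lambda_j=\val b_i\}$, one for each stratum of the special fiber, according to the inclusions of strata. Here $j$ runs over the coordinates vanishing on the stratum, and $\lambda_j=-\log|y_j|$.
\item For a nonzero rational function $h$, the function $-\log|h|$ is piecewise affine with integral slopes on each polytope.
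\end{itemize}

\subsection{The skeleton of a fiber}

A point $s\in U(K)$ extends to $\Spec K^\circ\to S$, and we call the image of the closed point its \emph{center}. If the center lies in the image of a small neighborhood of $z$, then $s$ lifts to that neighborhood, because $K^\circ$ is strictly henselian. Fix such a lift and put
\[
u(s)=\big(\val u_1(s),\ldots,\val u_r(s)\big)\in\R^r_{\geq0}.
\]
The functions $u_i$ with $i>r$ are allowed to vanish at $s$.

\begin{proposition}\label{prop_fiber}
The essential skeleton $\Sk(X_s,B_s)$ is isomorphic to the fiber of $\phi_z$ over $u(s)$.
\end{proposition}

\begin{proof}
Let $\calX$ and $\calY$ be the base changes of $X$ and $Y^\circ$ to $K^\circ$. Then $\calX$ is the stable model. By Proposition \ref{prop_strata}(i), the sets $N_i$ with $i>r$ are singletons in every chart of $Y^\circ$, so the corresponding equations \eqref{eq_chart} disappear after base change. Thus $\calY$ has the form considered above. Its generic fiber is birational to $X_s$ by Lemma \ref{lem_klt}, so $S(\calY)\subseteq X_s^{val}$.

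\emph{Step 1: comparison of norms.} Let $\omega$ be a nonzero section of $L$ on $X_s$, and let $x\in X^{val}_s$. Write $\omega=h\ell$, where $\ell$ generates $L$ at the center of $x$ on $X$, and set $|\omega|_L(x)=|h|_x$. We claim that
\begin{equation}\label{eq_norms}
\|\omega\|_x\leq|\omega|_L(x),\quad\text{with equality if and only if }x\in S(\calY).
\end{equation}

Since $Y$ is proper over the base, $x$ has a center $y\in Y$. Choose a chart containing $y$, contained in $Y^\circ$ if $y\in Y^\circ$. For each $i$ pick an index $j(i)\in N_i$. If $u_i(s)=0$, pick the essential divisor over $D_i$, which contains $Y_s^\circ$ and hence $y$. Let $t$ consist of the remaining $y_j$ and the $w_l$. These are $d$ functions, none vanishing identically on $Y_s^\circ$, and $d\log t$ generates the relative logarithmic canonical bundle at $y$.

By \eqref{eq_E} we have $\pi^*\ell=e\,(d\log t)^{\otimes m}$, where $e$ is a local equation of $mE$. This identity of relative forms restricts to the fiber. Indeed, $g$ is smooth at the generic point of $Y_s^\circ$, and at its image $f$ is smooth and $B$ vanishes. So (T1) gives
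\[
\|\omega\|_x=|h|_x\,|e|_x\,\|d\log t\|_x^m .
\]
By (T2) this is at most $|h|_x$, with equality exactly when $y\in Y^\circ$ and $x$ is $t$-monomial. This proves \eqref{eq_norms}. The same argument applies to every power of $L$.

\emph{Step 2: the underlying set.} At the generic point of a component $C$ of the special fiber, $\calX$ is smooth and the boundary is zero. Choose units $t$ forming relative \'etale coordinates there. Then $x_C$ is $t$-monomial, and $(d\log t)^{\otimes m}$ generates $L$. Hence equality holds in \eqref{eq_norms} at $x_C$, and $x_C\in S(\calY)$.

By the maximum principle, $|\omega|_L$ attains its maximum at some $x_C$. So $\|\omega\|$ and $|\omega|_L$ have the same maximum, and $\|\omega\|$ can attain it only on $S(\calY)$. Conversely, let $x\in S(\calY)$. Since $L$ is relatively ample, some power of it has a section $\omega$ on $\calX$ that does not vanish at the center of $x$. Then $\|\omega\|\leq1$ everywhere and $\|\omega\|_x=1$. Therefore
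\[
\Sk(X_s,B_s)=S(\calY).
\]

\emph{Step 3: the polyhedral structure.} Let $c$ be the geometric center of $s$, and let $T$ be the smallest stratum of $D^0$ containing it. By Proposition \ref{prop_strata}(ii), the rule $Z\mapsto Z_c\cap Y^\circ$ is a bijection from the $D^0$-strata with $g(Z)=T$ to the strata of the special fiber of $\calY$, and it respects inclusions. These $Z$ index exactly the cones of $\Sigma_z$ whose relative interiors meet $\phi_z^{-1}(u(s))$. The cells on the two sides are given by the same equations, so $S(\calY)=\phi_z^{-1}(u(s))$.

Each function $-\log|h|$ is piecewise linear on this fiber. Conversely, since $|K^*|=\R_{>0}$, every affine function with integral slopes on a cell has the form $-\log|b\prod y_j^{n_j}|$ with $b\in K^*$. So the two classes of piecewise linear functions agree.

\emph{Step 4: the measure.} Let $Z$ correspond to a vertex, and let $Z(c)$ be as in the proof of Proposition \ref{prop_strata}. By Lemma \ref{lem_klt}(i), each $x_C$ is a vertex, and the mass of the vertex of $Z$ is $m^{-d}(\pi^*L)^d\cdot Z(c)_c$.

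The map $Z(c)\to g(Z(c))$ is flat and proper with reduced fibers, so this number can be computed in the fiber over $z$. There the components missing $Y^\circ$ contribute zero, again by Lemma \ref{lem_klt}(i). The remaining components are exactly the $W$ contained in $Z$. Thus the mass is $\sum_{W\subseteq Z}m_W$. Since $s_W(u(s))$ is the vertex of $Z$ if and only if $W\subseteq Z$, the measures agree.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We have $U=S\setminus D^0$ by Proposition \ref{prop_strata}(iii). Regard $\Sigma(S,D^0)$ as the set of monomial points in $U^{an}$.

Let $s\in U(K)$, and let $s'$ be any point of $U$, over any large field, lying above $\bfp(s)$. Choose a closed point $z$ in the closure of the center of $s$. The center of $s'$ is the generic point of a stratum through $z$, so both centers lie in the image of a small neighborhood of $z$. By the definition of $\bfp$ we have $u(s)=u(s')$. Proposition \ref{prop_fiber} shows that the skeletons at $s$ and $s'$ are isomorphic. Their class therefore depends only on $\bfp(s)$, and it lies in $\calT$ by Proposition \ref{prop_family}. This defines $J$ and proves (i).

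For (ii), let $\tau$ be a cone, and choose $z$ in the corresponding open stratum of $D^0$. The centers of all points of $\tau$ lie in the image of a small neighborhood of $z$, and $u$ identifies $\tau$ with $\R^r_{\geq0}$. So $J|_\tau$ is the classifying map of $\phi_z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_cont}]
Every $K$-point of $\calM$ lifts to $U$. By Theorem \ref{thm_main}(i), the class of its skeleton is therefore unchanged by extension of large fields. Two representatives of a point of $M^{an}$ become isomorphic over a common large extension, so $\trop$ is well-defined and the diagram commutes.

The map $J$ is continuous on each of finitely many closed cones, hence continuous. The morphism $U\to M$ is proper and surjective, so $U^{an}\to M^{an}$ is a topological quotient map. Thus $\trop$ is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_finite}]
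Every skeleton is a fiber of one of finitely many families $\phi_z$. Over the relative interior of a face of $\R^r_{\geq0}$, the fibers of $\phi_z$ are complexes of convex polytopes with the same face poset. They have isomorphic barycentric subdivisions, and so they are homeomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_retraction}]
We use the following result of Hrushovski and Loeser \cite[Theorems 11.1.1 and 14.2.1]{HL}. Let $V$ be a quasi-projective variety over $k$, and let $\xi_1,\ldots,\xi_N$ be functions from $V$ to the extended value group that are definable in the theory of algebraically closed valued fields. Then $V^{an}$ has a strong deformation retraction, preserving the $\xi_l$, onto a subspace of the kind described in the corollary.

For a stratum $T$ of $D^0$ and $s\in U(K)$, let $\eta_T(s)$ be the valuation of the pullback of the ideal of $T$ to $K^\circ$. The tuple $\eta=(\eta_T)_T$ is definable and determines $\bfp(s)$.

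By Noetherian induction there is a constructible subset $U'\subseteq U$ mapping onto $M$ with finite fibers of bounded size. For $x\in M(K)$, list the values of $\eta$ on the fiber $U'_x$ in lexicographic order, repeating the last one to reach a fixed length. This gives a definable tuple $\xi(x)$, which determines $\trop(x)$ by Theorem \ref{thm_main}(i). Apply the quoted result to $M$ and $\xi$.
\end{proof}

\section{Variations of weight data}\label{sec_weights}

For curves, lowering the weights removes trees from the dual graph, and the graph changes only at walls \cite[Sections 5 and 6]{Uli}. Both facts have analogues for skeletons. Write $B_\calA=\sum a_iB_i$.

\begin{proposition}
Let $X$ and $B_1,\ldots,B_n$ be defined over a large field.
\begin{enumerate}[(i)]
\item If $\calA'\leq\calA$, and $(X,B_{\calA'})$ and $(X,B_{\calA})$ are both klt and stable, then $\Sk(X,B_{\calA'})\subseteq\Sk(X,B_\calA)$.
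\item Let $Q$ be the relative interior of a rational polytope of weights. Suppose that the pairs $(X,B_\calA)$, for rational $\calA\in Q$, are klt and stable and have the same marked stable model. Then the subset $\Sk(X,B_\calA)\subseteq X^{an}$ does not depend on $\calA\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every form allowed for $\calA'$ is allowed for $\calA$, and the K\"ahler seminorm does not involve the boundary. This proves (i).

For (ii), put $A_\calA(x)=m^{-1}\log\big(|\omega|_L(x)/\|\omega\|_x\big)\in[0,\infty]$. By (T1) this does not depend on $\omega$ or $m$. By the proof of Proposition \ref{prop_fiber}, its zero set is the skeleton. If $\calA$ is a rational convex combination of two weight vectors in $Q$, then a product of suitable powers of their local generators generates a power of $L$. So $A_\calA(x)$ is affine in $\calA$, again by (T1). A nonnegative affine function that vanishes at a relatively interior point vanishes identically.
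\end{proof}

Decompositions of the weight domain into finitely many chambers with constant stable models are the subject of the wall-crossing theorems of \cite{ABIP,MZ}.

\section{Weighted curves and surfaces}\label{sec_examples}

\begin{example}
Let $d=1$, and assume that no subset of the weights sums to one. Consider the residue disc of a smooth point of the stable model, with coordinate $t$, containing the marked points $p_i$ for $i\in I$. There $L$ is generated by $\ell=(dt)^{\otimes m}/\prod_{i\in I}(t-p_i)^{ma_i}$. At a point of radius $\rho<1$ one has $\|dt\|=\rho$ by \cite{Tem}, and $|t-p_i|\geq\rho$. Hence
\[
\|\ell\|\leq\rho^{\,m(1-\sum_{i\in I}a_i)}<1 .
\]
On the annulus of a node, $L$ is generated by $(dt/t)^{\otimes m}$, which has norm one exactly on the edge. So $\Sk(X,B)$ is the tropical curve of \cite{Uli} with its legs removed. Its measure is the twisted canonical divisor
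\[
\sum_w\big(2h(w)-2+|w|_E+|w|_\calA\big)\,\delta_w
\]
in the notation of that article. Proposition \ref{prop_strata} generalizes the fact that this graph does not change when light points collide.
\end{example}

\begin{example}\label{ex_fake}
Let $d=2$, $v=9$, and $n=0$. Fake projective planes are rigid, and there are several non-isomorphic ones \cite{PY}. Each gives an isolated point of $M^{an}$. Each is defined over $k$, so its stable model is constant and its skeleton is a single point of mass $9$. Therefore $\trop$ is not injective on connected components, and $M^{an}\to M^{trop}$ is not a homotopy equivalence. In particular the retract in Corollary \ref{cor_retraction} cannot in general be identified with $M^{trop}$.
\end{example}

\begin{thebibliography}{dFKX17}

\bibitem[ABIP23]{ABIP} K.~Ascher, D.~Bejleri, G.~Inchiostro, and Zs.~Patakfalvi, \emph{Wall crossing for moduli of stable log pairs}, Ann. of Math. \textbf{198} (2023).

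\bibitem[ACP15]{ACP} D.~Abramovich, L.~Caporaso, and S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem[ADK13]{ADK} D.~Abramovich, J.~Denef, and K.~Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math. \textbf{142} (2013).

\bibitem[AK00]{AK} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. \textbf{139} (2000).

\bibitem[ALT18]{ALT} K.~Adiprasito, G.~Liu, and M.~Temkin, \emph{Semistable reduction in characteristic 0}, arXiv:1810.03131.

\bibitem[Ber99]{Ber99} V.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999).

\bibitem[Ber04]{Ber04} V.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible II}, in: Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[BL26]{BL} H.~Blum and Y.~Liu, \emph{Valuative independence for Calabi--Yau varieties}, arXiv:2604.27890.

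\bibitem[BM19]{BM} M.~Brown and E.~Mazzon, \emph{The essential skeleton of a product of degenerations}, Compos. Math. \textbf{155} (2019).

\bibitem[dFKX17]{dFKX} T.~de~Fernex, J.~Koll\'ar, and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017).

\bibitem[Has03]{Has} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003).

\bibitem[HL16]{HL} E.~Hrushovski and F.~Loeser, \emph{Non-Archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton Univ. Press, 2016.

\bibitem[HMX18]{HMX} C.~Hacon, J.~McKernan, and C.~Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KNX18]{KNX} J.~Koll\'ar, J.~Nicaise, and C.~Xu, \emph{Semi-stable extensions over 1-dimensional bases}, Acta Math. Sin. \textbf{34} (2018).

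\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

\bibitem[KP17]{KP} S.~Kov\'acs and Zs.~Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem[KS06]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in: The unity of mathematics, Birkh\"auser, 2006.

\bibitem[MN15]{MN} M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015).

\bibitem[MZ23]{MZ} F.~Meng and Z.~Zhuang, \emph{MMP for locally stable families and wall crossing for moduli of stable pairs}, preprint, 2023.

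\bibitem[NX16]{NX} J.~Nicaise and C.~Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. \textbf{138} (2016).

\bibitem[Oda19]{Oda} Y.~Odaka, \emph{Tropical geometric compactification of moduli, II: $A_g$ case and holomorphic limits}, Int. Math. Res. Not. (2019).

\bibitem[PY07]{PY} G.~Prasad and S.-K.~Yeung, \emph{Fake projective planes}, Invent. Math. \textbf{168} (2007).

\bibitem[Tem16]{Tem} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Springer, 2016.

\bibitem[Thu07]{Thu} A.~Thuillier, \emph{G\'eom\'etrie toro\"idale et g\'eom\'etrie analytique non archim\'edienne}, Manuscripta Math. \textbf{123} (2007).

\bibitem[Uli15]{Uli} M.~Ulirsch, \emph{Tropical geometry of moduli spaces of weighted stable curves}, J. Lond. Math. Soc. \textbf{92} (2015).

\end{thebibliography}

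\end{document}
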